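\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remarks}[Thm]{Remarks}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathcal I}
\newcommand{\hI}{\widehat{\mathcal I}}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\hU}{\widehat U}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent\emph{#1.---}~}{\hfill$\square$\par\medskip}

\title[An intrinsic characterization of masures]{An intrinsic characterization of masures, and a fixed point theorem for Kac--Moody groups}
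\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Kac--Moody group over a non-Archimedean field, the Bruhat--Tits building is replaced by a masure, in which two points need not lie in a common apartment. For split symmetrizable groups over complete discretely valued fields, in all characteristics, we characterize the masure as a space of norms. We deduce that it has canonical geodesics, and that a group with a bounded orbit fixes a point of a natural completion. We also obtain a Hilbert--Mumford criterion for Kac--Moody groups over any field.

\medskip
\noindent{\bf AMS classification:} 20G44, 20E42, 20G25, 14L24.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Bruhat--Tits building of a reductive group is constructed by gluing apartments \cite{BT}. Most of its uses rest on two facts. Any two points lie in an apartment, which is the Cartan decomposition. A group with a bounded orbit has a fixed point, which comes from non-positive curvature. The building can also be described without gluing. Goldman and Iwahori did this for ${\rm GL}_n$ by means of norms \cite{GI}, and Wilson, Cornut and Ziegler developed a Tannakian version (\cite{Wi}, \cite{Co}, \cite{Zi}). R\'emy, Thuillier and Werner characterized the building among the multiplicative norms on the coordinate ring, through their holomorphic envelopes \cite{RTW}.

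\smallskip

For a Kac--Moody group $G$ over a valued field, the gluing produces the \emph{masure} $\I$ of Gaussent and Rousseau (\cite{GR}, \cite{Ro}). It is the main geometric tool in the study of these groups and of their Hecke algebras; see \cite{He2} for the present state of the theory. Here the Cartan decomposition fails: two points need not lie in an apartment. The metric is lost as well. H\'ebert showed, over local fields, that no distance restricts to a norm on each apartment, and that $\I$ is not complete for any distance making the retractions continuous \cite{He1}. To our knowledge, neither a description by norms, nor geodesics between points without a common apartment, nor a fixed point theorem was available for masures. We provide all three.

\smallskip

Let $G$ be split and symmetrizable, over a complete discretely valued field $k$. We work with integrable \emph{tilting modules} $T$ over $\ZZ$. A \emph{tensor norm} is a family of norms on the spaces $T_k=T\otimes k$ which is compatible with tensor products and for which morphisms do not increase norms. Each point $x$ of $\I$ defines a tensor norm $\vartheta(x)$. A linear form on $T_k$ is \emph{restricted} if it vanishes on almost all weight spaces.

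\begin{main}\label{A}
The map $\vartheta$ is a $G$-equivariant bijection from the masure $\I$ onto the set of tensor norms for which every restricted linear form is bounded and attains its norm.
\end{main}

Let $\hI$ be the set of tensor norms for which the restricted forms are merely bounded. It is a completion of $\I$: each of its points is the origin of an open ray contained in $\I$. Call a tensor norm \emph{rational} if its non-zero values are rational powers of the absolute value of a uniformizer. Then $\I$ and $\hI$ have the same rational points. Let $\F$ be the set of functions $x\mapsto\log\|v\|_x$ and $x\mapsto\log\|\phi\|_x$ on $\hI$, where $v$ is a non-zero vector and $\phi$ a non-zero restricted form. It contains the Busemann functions of all chambers at infinity, of both signs.

\begin{main}\label{B}
Any two points $x,y$ of $\hI$ are joined by a canonical path $\gamma_{xy}:[0,1]\to\hI$, which depends $G$-equivariantly on $(x,y)$, and along which every function of $\F$ is convex. If $x,y\in\I$, these functions are continuous along the path. If $x,y$ lie in an apartment, the path is the affine segment. If $x,y$ are rational, the whole path lies in $\I$.
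\end{main}

The retractions $\rho_+$ and $\rho_-$ of $\I$ onto the standard apartment, centred at the two standard opposite sector-germs, extend to $\hI$. A subset is \emph{bounded} if both of its images are bounded.

\begin{main}\label{C}
A subgroup of $G$ which has a bounded orbit in $\hI$ fixes a point of $\hI$.
\end{main}

We do not claim that the fixed point can always be chosen in $\I$; see Remarks \ref{rem}.

\smallskip

The classical proof of the Hilbert--Mumford criterion uses the Cartan decomposition \cite[Chapter 2]{GIT}. Norms can replace it. Write $\mathbf G$ for the Kac--Moody group functor, so that $G=\mathbf G(k)$.

\begin{main}\label{D}
Let $\kappa$ be any field. Let $M$ be a finite direct sum of tensor products, in which each factor is the adjoint module, a highest weight Weyl module or a lowest weight Weyl module. Let $z\in M_\kappa$. If $gz\in t\,M_{\kappa[[t]]}$ for some $g\in\mathbf G(\kappa(\!(t)\!))$, then there are $h\in\mathbf G(\kappa)$ and a cocharacter $\nu$ of the standard torus such that $\lim_{t\to0}\nu(t)hz=0$.
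\end{main}

For the invariant theory of highest weight modules in characteristic zero, we refer to Kac and Peterson \cite{KP}.

\smallskip

Section \ref{s1} constructs the tilting modules. They are what allows us to treat positive residue characteristic: our operations on norms are not obviously exact, and on tilting modules no exactness condition has to be imposed. Section \ref{s2} classifies all tensor norms and shows that there are too many of them. Section \ref{s3} adds the condition on linear forms and proves Theorem \ref{A}. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the other three theorems.

\medskip

Throughout, $(X,Y,(\alpha_i),(\alpha_i^\vee))$ is a root datum for a symmetrizable generalized Cartan matrix, with linearly independent roots and linearly independent coroots. We write $W$ for the Weyl group, $\Delta^+$ for the set of positive roots, $Q^+=\sum\mathbf N\alpha_i$ and $\A=Y\otimes\RR$. We fix $\xi\in Y$ with $\alpha_i(\xi)>0$ for all $i$, and call $\mu(\xi)$ the \emph{degree} of a weight $\mu$. The group $G$ is Tits' minimal group \cite{Ma}, with standard torus $S$, monomial subgroup $N$ and unipotent subgroups $U^\pm$. We normalize $|k^\times|=e^{\ZZ}$. In Sections \ref{s2} and \ref{s3}, the statements which do not mention $\I$ are also proved for a trivially valued field $k$.

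\section{Tilting modules}\label{s1}

The results of this section are classical in finite type, where they are due to Donkin, Mathieu and Ringel; see \cite[II.4 and II.E]{Ja}. The use of canonical bases for tensor products goes back to Lusztig \cite[Chapter 27]{Lu}, and a weight-by-weight construction of tilting modules appears in \cite{Fi}. We give proofs in the Kac--Moody case, over $\ZZ$.

\smallskip

Let $\U$ be the $\ZZ$-form of the enveloping algebra. Its subrings $\U^+$ and $\U^-$ are generated by the divided powers $e_i^{(n)}$ and $f_i^{(n)}$ respectively. In Sections \ref{s1}--\ref{s5}, a \emph{module} is an integrable $X$-graded $\U$-module whose weight spaces are free of finite rank and whose weights lie in finitely many sets $\lambda-Q^+$. The restricted linear forms on a module $M$ form a module $M^\vee$ with the same weights, by means of the anti-involution exchanging $e_i$ and $f_i$. The group $G$ acts on $M_k$ and preserves the set of restricted forms. For $\lambda$ dominant, let $V(\lambda)=\U v_\lambda$ be the Weyl module, and put $\nabla(\lambda)=V(\lambda)^\vee$ and $\lambda_i=\lambda(\alpha_i^\vee)$. We use two known facts.

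\begin{itemize}
\item[(a)] For every module, $M_\QQ\simeq\bigoplus_\mu V(\mu)_\QQ^{m_\mu}$ \cite[Theorem 10.7]{Kac}.
\item[(b)] The left ideal $\sum_{i,\,n>\lambda_i}\U^-f_i^{(n)}$ and the right ideal $\sum_{i,\,n>\lambda_i}f_i^{(n)}\U^-$ are spanned by subsets of the canonical $\ZZ$-basis of $\U^-$. The quotient of $\U^-$ by the first is $V(\lambda)$ (\cite{Kas}, \cite[Chapter 14]{Lu}).
\end{itemize}

In an integrable graded $\U$-module, even one with torsion, a non-zero vector of weight $\lambda$ killed by all $e_i^{(n)}$, $n\geqslant1$, has dominant weight and is killed by $f_i^{(n)}$ for $n>\lambda_i$. By (b), it generates a quotient of $V(\lambda)$.

Put $M_\circ=M/\sum_{i,\,n\geqslant1}f_i^{(n)}M$. Its component of weight $\mu$ has rank $m_\mu$. We say that $M$ is \emph{of Weyl type} if $M_\circ$ is torsion-free, and \emph{tilting} if both $M$ and $M^\vee$ are of Weyl type.

\begin{Lemma}\label{weyl}
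\begin{itemize}
\item[(i)] A module is of Weyl type if and only if it is the union of a chain $0=M_0\subset M_1\subset\cdots$ with $M_j/M_{j-1}\simeq V(\mu_j)$. One can take the degrees of the $\mu_j$ to be non-increasing.
\item[(ii)] A tensor product of modules of Weyl type is of Weyl type.
\item[(iii)] If $P$ and $P'$ are of Weyl type, every exact sequence of modules $0\to P'^\vee\to E\to P\to0$ splits.
\end{itemize}
\end{Lemma}

\begin{pf}
(i) A module is of Weyl type exactly when each $(M_\circ)_\mu$ can be generated by $m_\mu$ elements. The functor $M\mapsto M_\circ$ is right exact and $m_\mu$ is additive. So this property passes from the successive quotients of a chain to its union, and the condition is sufficient.

Conversely, lift a basis of $M_\circ$ to weight vectors $y_1,y_2,\ldots$, whose weights $\mu_j$ have non-increasing degree. Let $M_j$ be generated by $y_1,\ldots,y_j$. By descending induction on the degree, $M=\bigcup M_j$, and $M_{j-1}$ contains all weight spaces of degree larger than that of $\mu_j$. Hence $M_j/M_{j-1}$ is a quotient of $V(\mu_j)$. Comparing characters by (a) shows that all these surjections are bijective.

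(ii) By the first paragraph it is enough to treat $V(\lambda)\otimes V(\mu)$. For any module $M$, the antipode identifies $(\U^-\otimes M)_\circ$ with $M$. By (b), the map $m\mapsto v_\lambda\otimes m$ therefore induces an isomorphism
\begin{equation}\label{coinv}
M\Big/\sum_{i,\,n>\lambda_i}f_i^{(n)}M\ \simeq\ (V(\lambda)\otimes M)_\circ .
\end{equation}
For $M=V(\mu)$, the left side is torsion-free, again by (b).

(iii) Let first $P=V(\lambda)$ and $P'=V(\mu)$. Duality exchanges $P$ and $P'$, so we may assume $\lambda(\xi)\geqslant\mu(\xi)$. A lift of $v_\lambda$ to $E_\lambda$ is then killed by all $e_i^{(n)}$, and gives a section. Next let $P$ be arbitrary, with a chain $(P_j)$ as in (i). A retraction onto $P'^\vee$ defined on the preimage of $P_{j-1}$ extends to the preimage of $P_j$, because the obstruction is an extension of $P_j/P_{j-1}$ by $P'^\vee$. So the sequence splits. Dualizing and repeating this argument treats an arbitrary $P'$.
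\end{pf}

We say that $M$ \emph{has highest weight} $\lambda$ if its weights lie in $\lambda-Q^+$ and $M_\lambda=\ZZ v_\lambda$ has rank one. We then write $\phi_\lambda\in M^\vee$ for the coefficient of $v_\lambda$.

\begin{Lemma}
For each dominant $\lambda$, there is a tilting module $T(\lambda)$ with highest weight $\lambda$.
\end{Lemma}

\begin{pf}
The module $M^\vee$ is of Weyl type if and only if, for each $\mu$, the map
$$\varepsilon_\mu=(e_i^{(n)}):M_\mu\longrightarrow\bigoplus_{i,\,n\geqslant1}M_{\mu+n\alpha_i}$$
has saturated image. Start with $M=V(\lambda)$, and run through $\lambda-Q^+$ in order of non-increasing degree. Suppose that the image of $\varepsilon_\mu$ is not saturated. Choose $y_1,\ldots,y_l\in M_\mu\otimes\QQ$ whose images generate its saturation. Their classes in $M_\QQ/M$ are killed by the $e_i^{(n)}$ and are not all zero, so $\mu$ is dominant. Let $v_1,\ldots,v_l$ be the generators of $V(\mu)^l$, and put
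$$M'=M+\sum_j\U\cdot(y_j,v_j)\ \subset\ M_\QQ\oplus V(\mu)^l .$$
The natural surjections $V(\mu)^l\to M'/M\to V(\mu)^l$ compose to the identity, so $M'/M\simeq V(\mu)^l$. Only the weight spaces indexed by $\mu-Q^+$ have changed, and $\varepsilon_\mu$ now has saturated image. Replace $M$ by $M'$ and continue. Each weight space changes finitely often, and the union is tilting.
\end{pf}

Fix such modules, with $T(0)=\ZZ$. Let $\T$ be the countable collection of their finite tensor products. Each $T\in\T$ is tilting and has a highest weight $\lambda$. By Lemma \ref{weyl}(i), it contains $V(\lambda)$ with a quotient of Weyl type. Dually, it maps onto $\nabla(\lambda)$, with a kernel $C_T$ whose dual is of Weyl type. By Lemma \ref{weyl}(iii), every morphism from $V(\lambda)$ to a tilting module extends to $T$.

\begin{Lemma}\label{inter}
Let $T\in\T$, $v\in T_\mu$ and $\phi\in T^\vee_\mu$. Suppose that all the $\lambda_i$ are large enough.
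\begin{itemize}
\item[(i)] There is a morphism $\Phi:T(\lambda+\mu)\to T(\lambda)\otimes T$ with $(\phi_\lambda\otimes1)\Phi(v_{\lambda+\mu})=v$.
\item[(ii)] There is a morphism $\Psi:T(\lambda)\otimes T\to T(\lambda+\mu)$ with $\phi_{\lambda+\mu}\Psi(v_\lambda\otimes\cdot\,)=\phi$.
\end{itemize}
Moreover, $C_T$ is the sum of the images of all morphisms $T(\eta)\to C_T$, for $\eta$ dominant.
\end{Lemma}

\begin{pf}
For large $\lambda_i$, formula \eqref{coinv} identifies the component of weight $\lambda+\mu$ of $(V(\lambda)\otimes T^\vee)_\circ$ with $T^\vee_\mu$. So $v$ defines a linear form on this component. This form is a vector $z$ of $\nabla(\lambda)\otimes T$, killed by all $e_i^{(n)}$, with $(\phi_\lambda\otimes1)z=v$. By Lemma \ref{weyl}, the resulting morphism $V(\lambda+\mu)\to\nabla(\lambda)\otimes T$ lifts to $T(\lambda)\otimes T$, and the lift extends to $T(\lambda+\mu)$. This proves (i). For (ii), apply the same argument to the duals of the three modules, and transpose.

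Finally, Lemma \ref{weyl}(i) gives a chain $C_T=C_0\supset C_1\supset\cdots$ with $C_{j-1}/C_j\simeq\nabla(\eta_j)$ and $C_j^\vee$ of Weyl type. Any given weight space of $C_j$ vanishes for large $j$. The surjection $T(\eta_j)\to\nabla(\eta_j)$ lifts to $C_{j-1}$, and the images of these lifts span $C_T$.
\end{pf}

\section{Tensor norms}\label{s2}

All norms are ultrametric. On a finite-dimensional $k$-vector space, any two norms have a common orthogonal basis, and an orthogonal basis of a subspace extends to one of the whole space (\cite{GI}, \cite{BT2}). The tensor product of two norms is given by $\inf\max_j\|v_j\|\,\|v_j'\|$, the infimum being taken over all expressions $\sum v_j\otimes v'_j$ of a tensor. Tensor products of orthogonal bases are orthogonal. It is clear from the formula that the tensor product commutes with decreasing limits of norms.

Consider a family $x$ of norms $\|\cdot\|_x$ on the spaces $T_k$, for $T\in\T$. We call it a \emph{tensor norm} if it satisfies the following condition.

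\medskip
\noindent\textsc{First condition.---}~\emph{No morphism $T\to T'$ between members of $\T$ increases norms, and the norm on $(T\otimes T')_k$ is the tensor product of the norms on $T_k$ and $T'_k$.}
\medskip

The group $G$ acts on tensor norms by $\|v\|_{gx}=\|g^{-1}v\|_x$. For $a\in\A$ and a $\ZZ$-basis $(b_j)$ of $T$ with $b_j$ of weight $\mu_j$, put
$$\Big\|\sum s_jb_j\Big\|_a=\max_j|s_j|\,e^{-\mu_j(a)} .$$
This defines a tensor norm $\vartheta(a)$, and $\vartheta$ is equivariant for the usual affine action of $N$ on $\A$. We use the notation $\|\cdot\|_a$ for any $X$-graded free abelian group.

We now recall the masure, following \cite{Ro} and \cite{He2}; for (c), see also \cite[\S8.5]{Ma}. Let $R$ be the graded dual of $\U^+$, with $R_{-\beta}=\Hom(\U^+_\beta,\ZZ)$.

\begin{itemize}
\item[(c)] The ring $R$ is a polynomial ring over $\ZZ$ on weight vectors $t_j$ of negative degree. Its $k$-points form the group $\hU$ of group-like elements of $\prod_\beta\U^+_\beta\otimes k$, which contains $U^+$. For $w\in W$, each element of $\hU$ is a product $u_0u_1$, where $u_0\in U^+$ and the weights of $u_1$ are sums of roots in $\Delta^+\cap w\Delta^+$.
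\item[(d)] For $a\in\A$, let $\hU_a$ be the subgroup of all $u$ such that $|r(u)|\leqslant\|r\|_a$ for $r\in R_k$. Let $G_a$ be generated by $G\cap\hU_a$, by its analogue for negative roots, and by the stabilizer of $a$ in $N$. The masure $\I$ is the quotient of $G\times\A$ in which $(g,a)\sim(h,b)$ when $b=na$ and $g^{-1}hn\in G_a$ for some $n\in N$. One has $\I=U^\pm\A$, and $\rho_\pm(ua)=a$ for $u\in U^\pm$.
\end{itemize}

The group $\hU$ acts on each $T_k$, compatibly with morphisms and tensor products, hence on tensor norms. The elements of $\hU_a$ and the generators of $G_a$ preserve $\|\cdot\|_a$. Therefore $\vartheta(ga)=g\vartheta(a)$ defines an equivariant map from $\I$ to the set of tensor norms.

For a linear form $\phi$, put $\|\phi\|_x=\sup_{v\neq0}|\phi(v)|/\|v\|_x$, which may be infinite.

\begin{Lemma}\label{key}
Let $x$ be a tensor norm.
\begin{itemize}
\item[(i)] The numbers $\|v_\lambda\|_x$ and $\|\phi_\lambda\|_x$ are the same in all members of $\T$ with highest weight $\lambda$, and they are multiplicative in $\lambda$. In particular, $\|v_\lambda\|_x=e^{-\lambda(\rho_+(x))}$ for a unique point $\rho_+(x)\in\A$.
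\item[(ii)] For $v$, $\phi$ and $\lambda$ as in Lemma \ref{inter},
$$\|v\|_x\leqslant\|\phi_\lambda\|_x\,\|v_{\lambda+\mu}\|_x\qquad\text{and}\qquad\|\phi\|_x\leqslant\|\phi_{\lambda+\mu}\|_x\,\|v_\lambda\|_x .$$
\item[(iii)] If $\|\phi_\lambda\|_x\|v_\lambda\|_x\leqslant1$ for all dominant $\lambda$, then $x=\vartheta(\rho_+(x))$.
\end{itemize}
\end{Lemma}

\begin{pf}
Between two members of $\T$ with highest weight $\lambda$ there are morphisms in both directions preserving $v_\lambda$. This gives the independence, and tensor products give the multiplicativity. Since the dominant weights generate $X$, we obtain (i). Assertion (ii) holds because $\Phi$ and $\Psi$ do not increase norms. In (iii), put $a=\rho_+(x)$. Then (ii) gives $\|v\|_x\leqslant e^{-\mu(a)}$ and $\|\phi\|_x\leqslant e^{\mu(a)}$. Applied to a basis of weight vectors and to its dual basis, these inequalities say that $\|\cdot\|_x\leqslant\|\cdot\|_a$ and $\|\cdot\|_x\geqslant\|\cdot\|_a$.
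\end{pf}

As $\hU$ fixes $v_\lambda$, we have $\rho_+(u\vartheta(a))=a$ for $u\in\hU$. So the two meanings of $\rho_+$ agree.

For $T\in\T$ with highest weight $\lambda$, define $c:T\to R$ by $c(v)(p)=\phi_\lambda(pv)$ for $p\in\U^+$. This map shifts weights by $-\lambda$, and $c(v\otimes v')=c(v)c(v')$. By (b), its kernel is $C_T$, and it identifies $\nabla(\lambda)$ with a direct summand of the abelian group $R$. This summand contains any given $R_{-\beta}$ once the $\lambda_i$ are large. Inside $R$ we have $\nabla(\lambda)\nabla(\lambda')=\nabla(\lambda+\lambda')$, as one sees by using $T(\lambda)\otimes T(\lambda')$.

\begin{Prop}\label{all}
Every tensor norm $x$ is of the form $u\vartheta(a)$, with $a=\rho_+(x)$ and $u\in\hU$. The class of $u$ in $\hU/\hU_a$ is unique.
\end{Prop}

In particular, the set of tensor norms does not depend on the choice of the modules $T(\lambda)$.

\begin{pf}
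If $u$ fixes $\vartheta(a)$, then $|c(v)(u)|=|\phi_\lambda(uv)|\leqslant e^{\lambda(a)}\|v\|_a$ for all $v$. Hence $u\in\hU_a$, which proves uniqueness.

For a non-zero element $v$ of $T_k$ or $R_k$, let $\lt(v)$ be its non-zero component of lowest degree. Filter $T_k$ by the finite-dimensional subspaces of degree at least $j$, for $j\in\ZZ$. Give each graded piece the quotient norm, and take the orthogonal sum. An orthogonal basis adapted to the filtration shows that the result is again a tensor norm. It satisfies the hypothesis of Lemma \ref{key}(iii), so it is $\vartheta(a)$. Thus, for every non-zero $z\in T_k$ homogeneous for the degree,
\begin{equation}\label{gr}
\|z\|_a=\min\{\|v\|_x\ ;\ \lt(v)=z\}.
\end{equation}
We write $\tilde z$ for a vector attaining this minimum, and put $\tilde0=0$.

For $r\in R_k$, let $q(r)$ be the infimum of $e^{\lambda(a)}\|v\|_x$ over all $T\in\T$ and $v\in T_k$ with $c(v)=r$; here $\lambda$ is the highest weight of $T$. The vectors $v\otimes v_{\lambda'}+v_\lambda\otimes v'$ and $v\otimes v'$ show that $q$ is a submultiplicative seminorm, with $q(1)\leqslant1$. We claim that
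\begin{equation}\label{lead}
\|\lt(r)\|_a\leqslant q(r)\qquad(r\neq0).
\end{equation}
Let $r=c(v)$, and suppose that $c(\lt v)=0$. The subgroup $C_T$ is a direct summand of $T$. By the last assertion of Lemma \ref{inter}, we can therefore write $\lt v=\sum s_jh_j(z_j)$, where the $h_j:T(\eta_j)\to C_T$ are morphisms, the $z_j\in T(\eta_j)$ are weight vectors of the same degree as $\lt v$, and $|s_j|\,\|z_j\|_a\leqslant\|\lt v\|_a$. Replace $v$ by $v-\sum s_jh_j(\tilde z_j)$. This does not change $c(v)$, does not increase $\|v\|_x$ by \eqref{gr}, and raises the lowest degree of $v$. After finitely many steps we have $c(\lt v)=\lt r$. Then
$$\|\lt r\|_a\leqslant e^{\lambda(a)}\|\lt v\|_a\leqslant e^{\lambda(a)}\|v\|_x,$$
which proves \eqref{lead}.

Write each generator of $R$ as $t_j=c(z_j)$, with $z_j$ an integral weight vector, and put $t'_j=c(\tilde z_j)$. Then $\lt(t'_j)=t_j$ and $q(t'_j)\leqslant\|t_j\|_a$. The $t'_j$ are again polynomial generators of $R_k$. Let $\chi:R_k\to k$ be the homomorphism which kills them. We show that $|\chi(r)|\leqslant q(r)$. For constants this is \eqref{lead}. If $\lt(r)=P(t)$ has negative degree, then $r'=r-P(t')$ is zero or has larger lowest degree. Moreover $\chi(r')=\chi(r)$, and $q(r')\leqslant q(r)$ by \eqref{lead}. We conclude by induction.

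Let $u^{-1}\in\hU$ be the point $\chi$. We have shown that $|\phi_\lambda(u^{-1}v)|\leqslant e^{\lambda(a)}\|v\|_x$ for all $v$. By Lemma \ref{key}(iii), $u^{-1}x=\vartheta(a)$.
\end{pf}

\begin{Example}
If $W$ is infinite, the first condition does not characterize the masure. Indeed, $u\vartheta(0)$ lies in $\vartheta(\I)$ only if $u\in U^+\hU_0$, and then $u\in\hU_{s\xi}$ for large $s$. But there are infinitely many coordinates $t_j$, and we may choose $u$ so that $|t_j(u)|$ grows faster than any exponential in the degree of $t_j$.
\end{Example}

\section{Apartments}\label{s3}

We must now recognize, among tensor norms, those which lie in an apartment $g\vartheta(\A)$ with $g$ in the minimal group $G$. The following condition holds for $\vartheta(a)$ and is invariant under $G$.

\medskip
\noindent\textsc{Second condition.---}~\emph{Every restricted linear form is bounded and attains its norm.}
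\medskip

To prove that it is sufficient, we show that the norm of $\phi_\lambda$ is attained at an extremal vector. For $w\in W$, let $\dot w\in N$ be a representative preserving the lattices $T$, and put $r_{w\lambda}=c(\dot wv_\lambda)$. This vector generates the weight space $\nabla(\lambda)_{w\lambda}$, and $r_{w\lambda}r_{w\lambda'}=r_{w(\lambda+\lambda')}$. We use Littelmann's standard monomial theory for symmetrizable Kac--Moody algebras \cite{Li}, in the following form.

\begin{itemize}
\item[(e)] Over an algebraically closed field of any characteristic, $\nabla(\lambda)$ has a basis of weight vectors $p_\pi$, indexed by the Lakshmibai--Seshadri paths of shape $\lambda$. Each path has an initial and a final direction $i(\pi)\geqslant e(\pi)$ in the Bruhat order of $W/W_\lambda$, and these are equal only if $p_\pi$ has extremal weight. The products $p_{\pi_1}\cdots p_{\pi_n}$ with $e(\pi_j)\geqslant i(\pi_{j+1})$ for all $j$ form a basis of $\nabla(n\lambda)$.
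\end{itemize}

\begin{Lemma}\label{smt}
Let $\lambda$ be dominant and $\mu\in X$. For large $n$, we have $\nabla(n\lambda)_{n\mu}\subset\sum_wr_{w\lambda}\nabla((n-1)\lambda)$.
\end{Lemma}

\begin{pf}
Consider a product as in (e) with no extremal factor. The initial directions of its factors strictly decrease, so the factors are pairwise distinct. Only finitely many $p_\pi$ have degree above a given bound. Hence the average degree of the factors is less than $\mu(\xi)$ once $n$ is large, independently of the field. So the inclusion holds over every algebraically closed field. Since $\nabla(n\lambda)_{n\mu}$ is a finitely generated group, it holds over $\ZZ$.
\end{pf}

\begin{Prop}\label{attain}
Let $x$ be a tensor norm. Suppose that, for one regular dominant weight $\lambda$, the form $\phi_\lambda$ on $T(\lambda)_k$ is bounded and attains its norm. Then $x\in G\vartheta(\A)$.
\end{Prop}

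\begin{pf}
Write $x=u\vartheta(a)$ as in Proposition \ref{all}. For $r\in R_{-\beta}$, put $m(r)=|r(u)|e^{-\beta(a)}$. This function is multiplicative, and ultrametric on each $R_{-\beta}$. For $\eta$ dominant, let $m_\eta$ be its supremum over the weight vectors of $\nabla(\eta)$. Computing the norm of $\phi_\eta\circ u$ in a basis of weight vectors gives
\begin{equation}\label{dual}
\|\phi_\eta\|_x=e^{\eta(a)}m_\eta,
\end{equation}
and the norm is attained if and only if the supremum is. In particular $m_{\eta+\eta'}=m_\eta m_{\eta'}$.

Choose a weight vector $r\in\nabla(\lambda)$ with $m(r)=m_\lambda$. Lemma \ref{smt}, applied to $r^n$, gives an element $w$ with $m_\lambda^n\leqslant m(r_{w\lambda})m_\lambda^{n-1}$. Hence $m(r_{w\lambda})=m_\lambda$. For any dominant $\eta$, there are $n$ and a dominant $\eta'$ with $\eta+\eta'=n\lambda$. Then $m(r_{w\eta})m(r_{w\eta'})=m_\lambda^n=m_\eta m_{\eta'}$, which forces $m(r_{w\eta})=m_\eta$. Thus every $\phi_\eta$ attains its norm at $u\dot wv_\eta$.

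Write $u=u_0u_1$ as in (c). The weights of $T(\eta)$ lie in $w\eta-wQ^+$, so $u_1$ fixes $\dot wv_\eta$. Hence $u\dot wv_\eta=gv_\eta$, where $g=u_0\dot w$ belongs to $G$. Since $\phi_\lambda(gv_\lambda)\neq0$ and $\lambda$ is regular, the Birkhoff decomposition $G=U^-NU^+$ shows that $g\in u_-SU^+$ for some $u_-\in U^-$. So every $\phi_\eta$ attains its norm at $u_-v_\eta$. As $\phi_\eta\circ u_-=\phi_\eta$, the tensor norm $u_-^{-1}x$ satisfies the hypothesis of Lemma \ref{key}(iii). It therefore lies in $\vartheta(\A)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{A}]
Both conditions are necessary, and Proposition \ref{attain} shows that they are sufficient. For injectivity, it is enough by (d) to consider an equality $\vartheta(a)=u\vartheta(b)$ with $a,b\in\A$ and $u\in U^+$. Proposition \ref{all} gives $a=b$ and $u\in G\cap\hU_a$. Hence $ub=a$ in $\I$.
\end{pf}

We now identify $\I$ with its image in $\hI$. For $x\in\hI$, define $\rho_-(x)\in\A$ by $\|\phi_\lambda\|_x=e^{\lambda(\rho_-(x))}$. This extends the retraction of (d), since $U^-$ fixes $\phi_\lambda$. By Proposition \ref{all}, the non-zero values of a tensor norm $x$ lie in $\exp(\ZZ+X(a))$, where $a=\rho_+(x)$ and $X(a)=\{\mu(a)\,;\,\mu\in X\}$. So $x$ is rational if and only if $a\in Y\otimes\QQ$, and its non-zero values then lie in $e^{\ZZ/n}$ for some $n$.

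\begin{Prop}\label{rat}
Let $x=u\vartheta(a)$ be a tensor norm for which the restricted forms are bounded. Then $u\vartheta(a+s\xi)\in G\vartheta(\A)$ for every $s>0$. If $a\in Y\otimes\QQ$, then $x\in G\vartheta(\A)$.
\end{Prop}

\begin{pf}
We check that the supremum $m_\lambda$ in \eqref{dual} is attained, and apply Proposition \ref{attain}. Replacing $a$ by $a+s\xi$ multiplies the bounded function $m$ by $e^{-s\beta(\xi)}$. This factor tends to zero, so only finitely many weight spaces matter. If $a$ is rational, the non-zero values of $m$ on $\nabla(\lambda)$ form a subset of some $e^{\ZZ/n}$ which is bounded above.
\end{pf}

This justifies the description of $\hI$ given in the introduction.

\section{Geodesics}\label{s4}

Two norms can be interpolated even when no basis is orthogonal for both. The following formula is an ultrametric form of the $J$-method of interpolation theory. For $x,y\in\hI$ and $t\in[0,1]$, define $\gamma(t)=\gamma_{xy}(t)$ by
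$$\|v\|_{\gamma(t)}=\inf\Big\{\max_j\|v_j\|_x^{1-t}\|v_j\|_y^{t}\ ;\ v=v_1+\cdots+v_n\Big\}.$$
This is the largest seminorm below the function $\|\cdot\|_x^{1-t}\|\cdot\|_y^t$. Consequently, for a restricted form $\phi\neq0$,
\begin{equation}\label{geo}
\log\|\phi\|_{\gamma(t)}=-\inf_{\phi(v)=1}\big((1-t)\log\|v\|_x+t\log\|v\|_y\big).
\end{equation}

\begin{pf}[Proof of Theorem \ref{B}]
Clearly $\gamma(0)=x$, $\gamma(1)=y$, and the construction is equivariant. By \eqref{geo}, we have $\|\phi\|_{\gamma(t)}\leqslant\|\phi\|_x^{1-t}\|\phi\|_y^t$. So the restricted forms are bounded. Since they separate vectors, $\gamma(t)$ is a family of norms. Morphisms do not increase them.

Let $E\subset T_k$ be finite-dimensional, with a basis $(b_j)$ orthogonal for both $x$ and $y$. The largest norm on $E$ below $\|\cdot\|_x^{1-t}\|\cdot\|_y^t$ is
$$J_{E,t}\Big(\sum s_jb_j\Big)=\max_j|s_j|\,\|b_j\|_x^{1-t}\|b_j\|_y^t ,$$
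and $\gamma(t)$ is the decreasing limit of the $J_{E,t}$ as $E$ grows. The formula shows that $J_{E\otimes E',t}=J_{E,t}\otimes J_{E',t}$. Passing to the limit, we find that $\gamma(t)$ is a tensor norm. So $\gamma(t)\in\hI$.

The function $\log\|v\|_{\gamma(t)}$ is a limit of convex functions of $t$, hence convex. By \eqref{geo}, the function $\log\|\phi\|_{\gamma(t)}$ is a finite-valued supremum of affine functions, hence convex and continuous on $[0,1]$. If $x\in\I$ and $v\neq0$, there is a restricted form $\phi$ with $\phi(v)=1$ and $\|\phi\|_x\|v\|_x=1$. The inequality $\|v\|_{\gamma(t)}\geqslant\|\phi\|_{\gamma(t)}^{-1}$ then shows that $\log\|v\|_{\gamma(t)}$ is continuous at $t=0$. The same applies at $t=1$.

If $x,y\in\A$, a basis of integral weight vectors is orthogonal for both, so $\gamma(t)=(1-t)x+ty$. Finally, let $x,y$ be rational and $0<t<1$. On the hyperplane $\phi(v)=1$, the functions $\log\|v\|_x$ and $\log\|v\|_y$ are bounded below and take values in some $\ZZ/n$, by which we mean $\frac1n\ZZ$. So the infimum in \eqref{geo} is attained at some $v$, and then $\|v\|_{\gamma(t)}\leqslant\|\phi\|_{\gamma(t)}^{-1}$. Thus $\gamma(t)$ satisfies the second condition, and lies in $\I$ by Theorem \ref{A}.
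\end{pf}

\section{Fixed points}\label{s5}

There is no invariant metric, so we cannot take circumcentres. We use instead an analogue of the holomorphic envelopes of \cite{RTW}. An \emph{envelope} is a set
$$K=\{x\in\hI\ ;\ f(x)\leqslant c_f\ \text{ for all } f\in\F\},\qquad c_f\in\RR .$$
By Theorem \ref{B}, an envelope contains the geodesic between any two of its points. The group $G$ permutes $\F$, hence the envelopes. By Lemma \ref{key}(ii), every $f\in\F$ is bounded above on a bounded set. So a non-empty bounded set lies in a smallest envelope. On an envelope every $f\in\F$ is also bounded below, because $\|\phi\|_x\|v\|_x\geqslant|\phi(v)|$.

\begin{Lemma}\label{metric}
Let $K$ be a non-empty envelope. There are a complete metric $d$ and a bounded continuous function $F$ on $K$ such that the functions $x\mapsto\|v\|_x$ are continuous and
\begin{equation}\label{cn}
F(\gamma_{xy}(t))\leqslant(1-t)F(x)+tF(y)-t(1-t)\,d(x,y)^2 .
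\end{equation}
On each non-empty envelope $L\subset K$, the function $F$ attains its minimum $F(L)$ at a unique point. A decreasing directed family of non-empty envelopes $L_j\subset K$ has non-empty intersection, and $F(\bigcap L_j)=\sup F(L_j)$.
\end{Lemma}

\begin{pf}
The norms on a finite-dimensional space $E$ form the extended building of ${\rm GL}(E)$, which is a complete ${\rm CAT}(0)$ space (\cite{BT2}, \cite[2.5 and 3.2]{BT}). The distance between two norms is the Euclidean length of the vector of logarithms of their ratios on a common orthogonal basis. The geodesics are the paths $J_{E,t}$. The ordered ratios are given by a min-max formula. Hence the distance from a fixed norm $o$ is a non-decreasing function on the set of norms $\geqslant o$.

Let $E_1,E_2,\ldots$ list the subspaces of degree at least $j$ in $T_k$, for $T\in\T$ and $j\in\ZZ$. The bounds on a basis of $E_n$ and on its dual basis show that the restrictions to $E_n$ of the points of $K$ lie between two fixed norms $o_n\leqslant o_n'$. Choose $\epsilon_n>0$ with $\sum\epsilon_nd_n(o_n,o'_n)^2<\infty$, where $d_n$ is the distance above, and put
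$$d(x,y)^2=\sum_n\epsilon_n\,d_n(x|_{E_n},y|_{E_n})^2,\qquad F(x)=\sum_n\epsilon_n\,d_n(o_n,x|_{E_n})^2 .$$
Convergence for $d$ is convergence on every $E_n$. The first condition and the inequalities defining an envelope pass to such limits. So $K$ is complete, and the envelopes contained in it are closed. Since $o_n\leqslant\gamma_{xy}(t)|_{E_n}\leqslant J_{E_n,t}$, the ${\rm CAT}(0)$ inequality gives \eqref{cn}.

By \eqref{cn}, minimizing sequences for $F$ on $L$ are Cauchy. So there is a unique minimum point $z_L$, and $d(z,z_L)^2\leqslant2(F(z)-F(L))$ for $z\in L$. For a decreasing directed family, this inequality shows that the points $z_{L_j}$ form a Cauchy net. Its limit lies in every $L_j$, and $F$ takes the value $\sup F(L_j)$ there.
\end{pf}

Neither $d$ nor $F$ is invariant under $G$. They serve to prove the following statement, which is.

\begin{Prop}\label{helly}
Let $\ell=\dim\A$. A family of envelopes contained in an envelope $K$ has a common point as soon as any $\ell+1$ of its members do.
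\end{Prop}

\begin{pf}
By Lemma \ref{metric}, it is enough to treat finite families. By induction, we may consider envelopes $K_0,\ldots,K_n$ with $n>\ell$, any $n$ of which meet. Choose $y_i\in\bigcap_{j\neq i}K_j$.

We first construct a continuous map from the standard $n$-simplex $\Sigma$ to $K$. For $t\in\Sigma$, let $L(t)\subset K$ be the envelope defined by the constants $c_f=\sum t_if(y_i)$. It is non-empty, by repeated use of Theorem \ref{B}. If $t_i=0$, then $L(t)\subset K_i$. Put $\Theta(t)=F(L(t))$, and let $\sigma(t)$ be the point of $L(t)$ where this minimum is attained. The geodesic from $\sigma(t)$ to $\sigma(t')$ lies in $L((1-s)t+st')$ at time $s$. Therefore
\begin{equation}\label{theta}
\Theta((1-s)t+st')\leqslant(1-s)\Theta(t)+s\Theta(t')-s(1-s)\,d(\sigma(t),\sigma(t'))^2 .
\end{equation}
So $\Theta$ is a finite convex function on a simplex, hence upper semicontinuous. For a neighbourhood $B$ of $t$, let $L(B)$ be the envelope defined by $c_f=\sup_{t'\in B}\sum t'_if(y_i)$. These envelopes decrease to $L(t)$, so
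$$\Theta(t)=\sup_BF(L(B))\leqslant\liminf_{t'\to t}\Theta(t').$$
Thus $\Theta$ is continuous. By \eqref{theta}, so is $\sigma$.

Next we bound the dimension of the compact metric space $Z=\sigma(\Sigma)$. The map $\rho_+:Z\to\A$ is continuous. On its fibre over $a$, the continuous functions $\log\|v\|_x$ separate points and take values in the countable set $\ZZ+X(a)$. So the fibres are compact and totally disconnected, hence zero-dimensional. A closed map with such fibres cannot lower dimension \cite[Theorem VI 7]{HW}. Hence $\dim Z\leqslant\ell\leqslant n-1$.

Suppose that $\bigcap K_i=\varnothing$. Define $\tau:Z\to\Sigma$ by $\tau_i(z)=d(z,K_i)/\sum_jd(z,K_j)$. Then $\tau\sigma$ maps each facet of $\Sigma$ into itself. Since $\dim Z\leqslant n-1$, every map from a closed subset of $Z$ to the $(n-1)$-sphere extends to $Z$ \cite[Theorem VI 4]{HW}. So the restriction of $\tau$ to $\tau^{-1}(\partial\Sigma)$ extends to a map $\tau':Z\to\partial\Sigma$. The map $\tau'\sigma:\Sigma\to\partial\Sigma$ restricts on $\partial\Sigma$ to a map homotopic to the identity, which is impossible.
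\end{pf}

The last step adapts the classical derivation of the Minkowski--Radon centre point theorem from Helly's theorem.

\begin{pf}[Proof of Theorem \ref{C}]
Let $\Gamma\subset G$ have a bounded orbit. The smallest envelope containing this orbit is $\Gamma$-stable. By Lemma \ref{metric} and Zorn's lemma, it contains a minimal non-empty $\Gamma$-stable envelope $K$. For $f\in\F$, put $s_f=\sup_Kf$ and $\omega_f=\sup_Kf-\inf_Kf$, and consider the envelope
$$K_f=\Big\{x\in K\ ;\ f(x)\leqslant s_f-\frac{\omega_f}{\ell+2}\Big\}.$$
Given $f_0,\ldots,f_\ell\in\F$, choose $y_j\in K$ with $f_j(y_j)\leqslant s_{f_j}-\frac{\ell+1}{\ell+2}\,\omega_{f_j}$. By Theorem \ref{B}, there is a point $x\in K$ with $f(x)\leqslant\frac1{\ell+1}\sum_jf(y_j)$ for all $f\in\F$. This point lies in every $K_{f_j}$.

By Proposition \ref{helly}, the envelope $\bigcap_fK_f$ is non-empty. It is $\Gamma$-stable, so it equals $K$. Hence $\omega_f=0$ for every $f$. Since $\F$ separates points, $K$ is a single point, fixed by $\Gamma$.
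\end{pf}

\begin{Remarks}\label{rem}
\begin{enumerate}
\item[1.] In terms of representations, the conclusion is that $u^{-1}\Gamma u$ preserves all the norms $\|\cdot\|_a$, for some $u\in\hU$ and $a\in\A$.
\item[2.] Suppose that $\Gamma$ permutes a non-empty finite set of rational points through a $2$-group. Taking midpoints along a chain of subgroups of index $2$ gives a rational fixed point, which lies in $\I$. We do not know whether every group with a bounded orbit of rational points fixes a point of $\I$.
\item[3.] Unlike in the reductive case, it is not enough to assume that the matrix coefficients $g\mapsto\phi(gv)$ are bounded on $\Gamma$. In type $\widetilde{\rm A}_2$, let $w\in W$ be the translation by $\alpha_1^\vee$, let $\varpi$ be a uniformizer, and put $n=\dot w\,\alpha_2^\vee(\varpi)$. In positive level, $\phi(n^jv)=0$ for almost all $j$; in level zero, $n$ acts trivially. On the other hand, $n$ has no fixed point in $\A$, because $\alpha_2^\vee$ is not a linear combination of $\alpha_1^\vee$ and the central coroot. Suppose that $n$ fixed a point $x\in\hI$. The points $b\in\A$ with $\|v\|_b\leqslant\|v\|_x$ and $\|\phi\|_b\leqslant\|\phi\|_x$ for all weight vectors $v,\phi$ would form an $n$-stable compact convex set. It contains $\rho_+(x)$ by Proposition \ref{all}, so it would contain a fixed point of $n$.
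\end{enumerate}
\end{Remarks}

\section{The Hilbert--Mumford criterion}\label{s6}

Let $\kappa$ and $M$ be as in Theorem \ref{D}. Here the adjoint module is $\mathfrak g_\ZZ=\mathfrak g\cap\U$, and the lowest weight Weyl modules are the restricted contragredients of the $\nabla(\lambda)$. The destabilizing cocharacter will come from the filtration that one lattice induces on the reduction of another, a construction familiar in finite dimension (see \cite{Co}).

\begin{pf}[Proof of Theorem \ref{D}]
We first realize the elements of $M$ as operators. Consider the equivariant graded maps $\iota:M\to\Hom_\ZZ(T,T')$, for $T,T'\in\T$. We claim that they separate the elements of $M_\kappa$. For Weyl modules, use the split inclusions of abelian groups $V(\lambda)\subset\Hom(\ZZ,T(\lambda))$ and $\Hom(\nabla(\lambda),\ZZ)\subset\Hom(T(\lambda),\ZZ)$. For $\mathfrak g_\ZZ$, use its action on the $T(\lambda)$. By (b), a non-zero negative root vector of $\mathfrak g_\kappa$ does not kill $v_\lambda$ when the $\lambda_i$ are large. Dually, a positive one does not kill $\phi_\lambda$, and the highest weights separate $Y\otimes\kappa$. The property passes to tensor products and direct sums, which proves the claim.

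Let $k=\kappa(\!(t)\!)$ and $x=g^{-1}\vartheta(0)$. Give $\kappa$ the trivial absolute value. For $\bar v\in T_\kappa$, put
$$\|\bar v\|_{\bar x}=\inf\{\|v\|_x\ ;\ v\in T_{\kappa[[t]]},\ v\equiv\bar v\bmod t\}.$$
If $\phi$ is a restricted form over $\kappa$ with $\phi(\bar v)\neq0$, then $|\phi(v)|=1$ for every such $v$. So $\|\phi\|_{\bar x}\leqslant\|\phi\|_x$, and $\bar x$ is a family of norms for which the restricted forms are bounded. Morphisms do not increase these norms.

Let $E\subset T_\kappa$ be finite-dimensional. Choose a basis $(b_j)$ of $E\otimes\kappa[[t]]$ which is orthogonal for $x$. If we restrict the infimum to lifts in $E\otimes\kappa[[t]]$, we obtain the norm on $E$ for which the reductions of the $b_j$ are orthogonal, with norms $\|b_j\|_x$. This description is compatible with tensor products, and $\bar x$ is the decreasing limit of these norms. So $\bar x$ is a tensor norm over $\kappa$. Its non-zero values lie in $e^{\ZZ}$. By Proposition \ref{rat}, we have $\bar x=h^{-1}\vartheta(\nu)$ with $h\in\mathbf G(\kappa)$ and $\nu\in\A$, and the integrality of the values gives $\nu\in Y$.

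Now let $A=\iota(z)$, an operator defined over $\kappa$. Since $gAg^{-1}=\iota(gz)$, the hypothesis gives $\|Av\|_x\leqslant e^{-1}\|v\|_x$ for all $v$. Hence $\|A\bar v\|_{\bar x}\leqslant e^{-1}\|\bar v\|_{\bar x}$. In other words, $\iota(hz)$ has norm at most $e^{-1}$ with respect to $\|\cdot\|_\nu$. So its components of weight $\mu$ vanish whenever $\mu(\nu)\leqslant0$. As the maps $\iota$ separate the elements of $M_\kappa$, the same holds for $hz$. This means that $\nu(t)hz$ tends to $0$.
\end{pf}

\begin{thebibliography}{RTW}

\bibitem[BT1]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[BT2]{BT2} F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local}, Bull. Soc. Math. France 112 (1984).

\bibitem[Co]{Co} C.~Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math. Soc. 266 (2020).

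\bibitem[Fi]{Fi} P.~Fiebig, \emph{Quantum tilting modules over local rings}, arXiv:2207.14516.

\bibitem[GR]{GR} S.~Gaussent and G.~Rousseau, \emph{Kac--Moody groups, hovels and Littelmann paths}, Ann. Inst. Fourier 58 (2008).

\bibitem[GI]{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. 109 (1963).

\bibitem[H\'e1]{He1} A.~H\'ebert, \emph{Distances on a masure}, arXiv:1611.06105.

\bibitem[H\'e2]{He2} A.~H\'ebert, \emph{Masures associated with split Kac--Moody groups over valued fields}, arXiv:2604.15943.

\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KP]{KP} V.~Kac and D.~Peterson, \emph{Regular functions on certain infinite-dimensional groups}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

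\bibitem[Kas]{Kas} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).

\bibitem[Li]{Li} P.~Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. 11 (1998).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, European Math. Soc., 2018.

\bibitem[MFK]{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[RTW]{RTW} B.~R\'emy, A.~Thuillier and A.~Werner, \emph{An intrinsic characterization of Bruhat--Tits buildings inside analytic groups}, arXiv:2109.05939.

\bibitem[Ro]{Ro} G.~Rousseau, \emph{Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).

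\bibitem[Wi]{Wi} K.~Wilson, \emph{A Tannakian description for parahoric Bruhat--Tits group schemes}, thesis, University of Maryland, 2010.

\bibitem[Zi]{Zi} P.~Ziegler, \emph{Normed fiber functors}, arXiv:2203.17073.

\end{thebibliography}

\end{document}
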